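\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Radial $3D$ NLKG]{A short proof of scattering for radial $3D$ NLKG below energy norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that radial solutions of the defocusing Klein-Gordon equation on $\R^3$, with power $3<p<5$ and data in $H^s\times H^{s-1}$, are global and scatter. Roy proved this for $s_p<s<1$, with an explicit $s_p$. Our argument covers every $s$ down to and including the critical exponent $s_c<s_p$. After subtracting a small high-frequency solution, we use a weighted H\"older inequality to bound the energy and the Morawetz integral of the remainder for all time. A second use of the same inequality gives scattering. The only dispersive input is a weighted $L^2_tL^\infty_x$ estimate, which we derive from Plancherel's theorem.
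\end{abstract}

\maketitle

\section{Introduction}

Let $3<p<5$ and $F(u):=|u|^{p-1}u$. We study the defocusing Klein-Gordon equation
\begin{equation}\label{Eqn:Nlkg}
Lu:=\partial_{tt}u-\Delta u+u=-F(u)
\end{equation}
on $\R^3$, with radial, possibly complex-valued, data $\phi=(u(0),\partial_tu(0))$. Write $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$, $\|f\|_{H^m}:=\|\langle D\rangle^mf\|_{L^2}$ and $\bu:=(u,\partial_tu)$. The free evolution
\[
K(t):=\begin{pmatrix}\cos(t\langle D\rangle)&\langle D\rangle^{-1}\sin(t\langle D\rangle)\\
-\langle D\rangle\sin(t\langle D\rangle)&\cos(t\langle D\rangle)\end{pmatrix}
\]
is a unitary group on each Hilbert space $\cH^m:=H^m\times H^{m-1}$. An equation $Lz=Q$ is always understood in the integral form
\begin{equation}\label{Eqn:Duhamel}
\bz(t)=K(t-t_0)\bz(t_0)+\int_{t_0}^tK(t-t')\big(0,Q(t')\big)\,dt'.
\end{equation}
The scaling of the massless equation singles out the exponent
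\[
s_c:=\frac32-\frac2{p-1}\in\Big(\frac12,1\Big).
\]
Local well-posedness for $s\ge s_c$ goes back to Lindblad and Sogge \cite{LS}. As in their work, uniqueness refers to a class defined by an auxiliary space-time norm. Ours is
\[
\|u\|_{Y(J)}:=\big\||x|^{\frac1{p-1}}u\big\|_{L^{p-1}_t(J)L^\infty_x}.
\]
A \emph{solution} on an interval $J$ is a radial $u$ with $\bu\in C(J,\cH^{s_c})$ that satisfies \eqref{Eqn:Nlkg} and has finite $Y$ norm on compact subintervals. Remark \ref{Rem:Class} shows that this gives the same solution as the classical theory.

For data in $\cH^1$ the energy
\[
E(\bu):=\frac12\|\bu\|_{\cH^1}^2+\frac1{p+1}\|u\|_{L^{p+1}}^{p+1}
\]
is conserved, and scattering is due to Brenner \cite{Br}. Below $\cH^1$, global existence was studied by Miao, Zhang and Fang \cite{MZF}. Roy \cite{Roy} used the $I$-method to prove global well-posedness and scattering for radial data in $\cH^s$ when $s_p<s<1$, where
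\[
s_p:=\begin{cases}1-\frac{(5-p)(p-3)}{2(p-1)(p-2)},&3<p\le4,\\[3pt]
1-\frac{(5-p)^2}{2(p-1)(6-p)},&4\le p<5.\end{cases}
\]
Kwon and Roy \cite{KR} removed the symmetry assumption for $s$ close to $1$, depending on the size of the data. For the radial wave equation, Dodson \cite{D1} obtained scattering at the critical regularity. Xu \cite{Xu} adapted the global existence part of that argument to the exterior of a ball.

We prove the following.

\begin{thm}\label{Thm:Scat}
Let $3<p<5$ and $s_c\le s<1$. For every radial $\phi\in\cH^s$, equation \eqref{Eqn:Nlkg} has a unique solution on $\R$ with $\bu(0)=\phi$. It satisfies $\bu\in C(\R,\cH^s)$, and there are $\phi_\pm\in\cH^s$ such that
\begin{equation}\label{Eqn:Scat}
\lim_{t\to\pm\infty}\|\bu(t)-K(t)\phi_\pm\|_{\cH^s}=0.
\end{equation}
The map $\phi\mapsto\bu$ is locally Lipschitz from the radial subspace of $\cH^s$ to $L^\infty(\R,\cH^s)$. If $s>s_c$, then $\|u\|_{Y(\R)}$ and $\|\bu\|_{L^\infty_t\cH^s}$ are bounded in terms of $p$, $s$ and $\|\phi\|_{\cH^s}$ alone.
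\end{thm}

Since $1-s_c=\frac{5-p}{2(p-1)}$, we have $1-s_p\le\frac12(1-s_c)$. Hence Theorem \ref{Thm:Scat} contains the main theorem of \cite{Roy}. To our knowledge the range $s_c\le s\le s_p$ is new.

We fix some notation. Implicit constants, and the constants $c$, $C$, $C_1$, depend only on $p$ and on the Sobolev index in use. We write $r=|x|$. The multipliers $P_{\le N}$ and $P_{>N}$ are the sharp cutoffs to $\langle\xi\rangle\le N$ and $\langle\xi\rangle>N$. The exponent $a:=\frac{p-1}4$ satisfies
\begin{equation}\label{Eqn:a}
a>\frac12,\qquad s_c-a=\frac{p-3}2\,(1-s_c)>0.
\end{equation}
We set
\[
\|z\|_{X(J)}:=\big\||x|^{1-a}z\big\|_{L^2_t(J)L^\infty_x},\qquad
M(J,v):=\int_J\int_{\R^3}\frac{|v|^{p+1}}{|x|}\,dx\,dt.
\]
We use Hardy's inequality \cite[Lemma A.2]{Tao},
\begin{equation}\label{Eqn:Hardy}
\big\||x|^{-m}f\big\|_{L^2}\lesssim\|f\|_{H^m},\qquad0\le m\le1,
\end{equation}
and the radial Sobolev inequality \cite{CO},
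\begin{equation}\label{Eqn:RadSob}
\big\||x|^{\frac32-m}f\big\|_{L^\infty}\lesssim\|f\|_{H^m},\qquad\tfrac12<m\le1,\quad f\text{ radial}.
\end{equation}
Section \ref{Sec:Str} contains the one-line proof of \eqref{Eqn:RadSob} and the proof of the linear estimates below.

\begin{prop}[\textbf{``Weighted Strichartz estimates''}]\label{Prop:Str}
Let $z$ be a radial solution of $Lz=Q$ on $J\ni t_0$, and put $\cN_m:=\|\bz(t_0)\|_{\cH^m}+\|Q\|_{L^1_t(J)H^{m-1}}$. Then $\|\bz\|_{L^\infty_t(J)\cH^m}\le\cN_m$ for every $m$, and
\begin{equation}\label{Eqn:Str}
\big\||x|^{1-m}z\big\|_{L^2_t(J)L^\infty_x}\lesssim\cN_m,\qquad\tfrac12<m<1.
\end{equation}
Moreover $\|z\|_{X(J)}\lesssim\cN_a$ and $\|z\|_{Y(J)}\lesssim\cN_{s_c}$.
\end{prop}

\begin{rem}
For the wave equation, the endpoint $m=1$ of \eqref{Eqn:Str} is due to Klainerman and Machedon \cite{KM}. Dodson \cite{D2} proves the analogue of \eqref{Eqn:Str} in higher dimensions, with the same dyadic summation that we use. We bound the dyadic pieces by Plancherel's theorem in time, as in the proof of local smoothing in \cite{KPV}. This makes the mass term harmless.
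\end{rem}

We now describe the argument and its sources. Write $u=v+w$, where $w$ is the small solution launched by the frequencies above $N$. Then $v$ has initial energy $O(\lambda)$, where $\lambda=N^{2(1-s_c)}$. This is a form of Bourgain's Fourier truncation \cite{Bo}, used for wave equations in \cite{GP,D1}. As in \cite{DLM,D1}, we estimate the energy and the Morawetz integral of $v$ together.

The difficult term in the equation for $v$ is $|v|^{p-1}w$. In \cite{D1,Xu} it is handled by a correction to the energy and weighted paraproduct estimates, and in \cite{D1} scattering requires a further argument in hyperbolic coordinates. We estimate this term directly, using the identity
\begin{equation}\label{Eqn:Key}
|v|^{p-1}|z|=\Big(\frac{|v|^{p+1}}{|x|}\Big)^{\frac12}\cdot\big(|x|^{\frac12}|v|\big)^{\frac{p-3}2}\cdot|x|^{1-a}|z|.
\end{equation}
For a cubic nonlinearity the middle factor is absent, and this splitting is the one used by Dodson, L\"uhrmann and Mendelson \cite{DLM}. For $p>3$ the middle factor costs $\lambda^{(p-3)/4}$, by \eqref{Eqn:RadSob}. Our observation is that the last factor, with $z=w$, needs only $a<s_c$ derivatives. It therefore gains $N^{a-s_c}$, which by \eqref{Eqn:a} is exactly $\lambda^{-(p-3)/4}$. A single continuity argument then controls $v$ for all time, and \eqref{Eqn:Key} with $z=v$ turns this control into scattering.

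In contrast with \cite{Roy}, there is no almost conservation law, commutator estimate, fractional Leibniz rule or stationary phase. No result of \cite{Roy} or of the papers on wave equations cited above is used in the proof.

\section{Proof of Theorem \ref{Thm:Scat}}

Besides Proposition \ref{Prop:Str} we need three statements, whose proofs occupy Sections \ref{Sec:Prod}--\ref{Sec:Mor}.

\begin{prop}[\textbf{``Estimate of products''}]\label{Prop:Prod}
For $0\le m\le1$,
\begin{equation}\label{Eqn:Prod1}
\|Vz\|_{H^{m-1}}\lesssim\big\||x|V\big\|_{L^\infty}\|z\|_{H^m}.
\end{equation}
If $v$ is radial, then
\begin{equation}\label{Eqn:Prod2}
\big\||v|^{p-1}z\big\|_{L^1_t(J)L^2_x}\lesssim M(J,v)^{\frac12}\,\|v\|_{L^\infty_t(J)H^1}^{\frac{p-3}2}\,\|z\|_{X(J)}.
\end{equation}
\end{prop}

\begin{prop}[\textbf{``Local theory''}]\label{Prop:Local}
\leavevmode
\begin{enumerate}
\item[(i)] Every radial $\phi\in\cH^{s_c}$ launches a solution on a neighborhood of $t=0$. There is $\delta_0\in(0,1]$ such that, if $\|\phi\|_{\cH^{s_c}}\le\delta_0$, this solution is global and $\|u\|_{Y(\R)}\lesssim\|\phi\|_{\cH^{s_c}}$.
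\item[(ii)] Let $u,\tilde u$ be solutions on $J\ni0$ with data $\phi,\tilde\phi$, whose $Y(J)$ norms are at most $\Lambda$. If $0\le m\le1$ and $\phi-\tilde\phi\in\cH^m$, then $\bu-\tilde\bu\in C(J,\cH^m)$ and
\[
\|\bu-\tilde\bu\|_{L^\infty_t(J)\cH^m}+\|F(u)-F(\tilde u)\|_{L^1_t(J)H^{m-1}}
\lesssim e^{C\Lambda^{p-1}}\|\phi-\tilde\phi\|_{\cH^m}.
\]
In particular solutions are unique.
\end{enumerate}
\end{prop}

\begin{prop}[\textbf{``Energy-Morawetz estimate''}]\label{Prop:Mor}
Let $v$ be radial, with $\bv\in C([0,T],\cH^1)$. Assume that $Lv+F(v)=G$, where $F(v)$ and $G$ lie in $L^1_t([0,T])L^2_x$. Then
\[
\cE(T):=\sup_{0\le t\le T}E(\bv(t))+M([0,T],v)\lesssim E(\bv(0))+\|G\|_{L^1_t([0,T])L^2_x}^2.
\]
\end{prop}

By time reversal it is enough to consider $t\ge0$. Let $u$ be the solution with data $\phi$ on its maximal interval $[0,T_*)$. There are four steps.

\begin{itemize}

\item \emph{Decomposition.} Fix $A\ge1$, and let $\delta=\delta(A)\in(0,\delta_0]$ be the number chosen in the next step. Taking first $A$ and then $N\ge1$ large, we have
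\begin{equation}\label{Eqn:AN}
\|\phi\|_{\cH^{s_c}}<A,\qquad\|P_{>N}\phi\|_{\cH^{s_c}}<\delta.
\end{equation}
Put $\lambda:=N^{2(1-s_c)}$, and let $w$ be the global solution with data $P_{>N}\phi$. Then $\|w\|_{Y(\R)}\lesssim\delta$. Proposition \ref{Prop:Local}(ii), applied to the solutions $w$ and $0$ with $m=a$, gives $\|F(w)\|_{L^1_tH^{a-1}}\lesssim\|P_{>N}\phi\|_{\cH^a}$. So, by Proposition \ref{Prop:Str} and \eqref{Eqn:a},
\begin{equation}\label{Eqn:w}
\|w\|_{X(\R)}\lesssim\|P_{>N}\phi\|_{\cH^a}\le\delta N^{a-s_c}=\delta\lambda^{-\frac{p-3}4}.
\end{equation}

Let $v:=u-w$. Its data $P_{\le N}\phi$ satisfy $\|\bv(0)\|_{\cH^1}^2\le A^2\lambda$. By \eqref{Eqn:RadSob} with $m=s_c$ and \eqref{Eqn:Hardy} with $m=1$,
\[
\|v(0)\|_{L^{p+1}}^{p+1}\le\big\||x|^{\frac2{p-1}}v(0)\big\|_{L^\infty}^{p-1}\,\big\||x|^{-1}v(0)\big\|_{L^2}^2\lesssim A^{p+1}\lambda.
\]
Hence $E(\bv(0))\lesssim A^{p+1}\lambda$. Proposition \ref{Prop:Local}(ii), applied to $u$ and $w$ with $m=1$, shows that $\bv\in C([0,T_*),\cH^1)$. We have
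\[
Lv+F(v)=G,\qquad G:=F(v)+F(w)-F(v+w).
\]
Considering separately the cases $|w|\le|v|$ and $|v|\le|w|$, we see that
\begin{equation}\label{Eqn:G}
|G|\lesssim|v|^{p-1}|w|+|w|^{p-1}|v|.
\end{equation}
For $T<T_*$ both $v$ and $w$ lie in $Y([0,T])$. Thus $F(v)$ and $F(u)-F(w)$, and hence $G$, lie in $L^1_t([0,T])L^2_x$, by \eqref{Eqn:Prod1} and Proposition \ref{Prop:Local}(ii). Proposition \ref{Prop:Mor} therefore applies, and $y(T):=\cE(T)/\lambda$ is finite and continuous on $[0,T_*)$.

\item \emph{Boundedness of the energy and of the Morawetz integral.} Estimate the first term in \eqref{Eqn:G} by \eqref{Eqn:Prod2} and the second by \eqref{Eqn:Prod1} with $m=1$. In view of \eqref{Eqn:w},
\begin{equation}\label{Eqn:GBound}
\begin{aligned}
\|G\|_{L^1_t([0,T])L^2_x}&\lesssim\cE(T)^{\frac{p-1}4}\|w\|_{X(\R)}+\|w\|_{Y(\R)}^{p-1}\,\cE(T)^{\frac12}\\
&\lesssim\delta\lambda^{\frac12}\big(y(T)^{\frac{p-1}4}+y(T)^{\frac12}\big).
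\end{aligned}
\end{equation}
By Proposition \ref{Prop:Mor} there is $C_1\ge1$ such that $y(0)\le C_1A^{p+1}$ and
\[
y(T)\le C_1A^{p+1}+C_1\delta^2\big(y(T)^{\frac{p-1}2}+y(T)\big),\qquad0\le T<T_*.
\]
Note that $N$ has disappeared from this inequality. Let $y_*:=2C_1A^{p+1}$, and choose $\delta=\delta(A)$ so small that $\delta^2\big(y_*^{(p-1)/2}+y_*\big)<A^{p+1}$. Then $y$ cannot take the value $y_*$, so $y<y_*$ by continuity. With $B:=\lambda y_*\ge1$, this and \eqref{Eqn:GBound} give
\begin{equation}\label{Eqn:B}
\cE(T)\le B,\qquad\|G\|_{L^1_t([0,T])L^2_x}\lesssim B^{\frac12},\qquad0\le T<T_*.
\end{equation}

\item \emph{Global estimates.} Let $T<T_*$ and $\varepsilon>0$. By \eqref{Eqn:B} we can split $[0,T]$ into at most $1+B/\varepsilon$ intervals $J$ with $M(J,v)\le\varepsilon$. On each of them, use \eqref{Eqn:Prod2} with $z=v$, and then Proposition \ref{Prop:Str} with $t_0\in J$ and $\cN_a\le\cN_1$:
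\begin{align*}
\|F(v)\|_{L^1_t(J)L^2_x}&\lesssim\varepsilon^{\frac12}B^{\frac{p-3}4}\|v\|_{X(J)}\\
&\lesssim\varepsilon^{\frac12}B^{\frac{p-3}4}\big(B^{\frac12}+\|F(v)\|_{L^1_t(J)L^2_x}\big).
\end{align*}
The left-hand side is finite. Taking $\varepsilon=cB^{-(p-3)/2}$ with $c$ small, we get $\|F(v)\|_{L^1_t(J)L^2_x}\lesssim B^{1/2}$. There are $O(B^{(p-1)/2})$ intervals, so $\|Lv\|_{L^1_t([0,T])L^2_x}\lesssim B^{p/2}$. Proposition \ref{Prop:Str}, with $\cN_{s_c}\le\cN_1$, yields the same bound for $\|v\|_{Y([0,T])}$. Adding $w$ and letting $T\uparrow T_*$,
\begin{equation}\label{Eqn:Y}
\|u\|_{Y([0,T_*))}\lesssim B^{\frac p2}.
\end{equation}

\item \emph{Global existence and scattering.} By \eqref{Eqn:Y} and Proposition \ref{Prop:Local}(ii) with $\tilde u=0$ and $m=s$, the map $\bu$ is continuous and bounded in $\cH^s$, and $F(u)\in L^1_t([0,T_*))H^{s-1}$. Therefore
\[
K(-t)\bu(t)=\phi-\int_0^tK(-t')\big(0,F(u(t'))\big)\,dt'
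\]
has a limit $\phi_+$ in $\cH^s$ as $t\uparrow T_*$. If $T_*$ were finite, Proposition \ref{Prop:Local}(i), with data $K(T_*)\phi_+$ at time $T_*$, would extend $u$ beyond $T_*$. So $T_*=\infty$, and \eqref{Eqn:Scat} follows because $K(t)$ is unitary.

The bound \eqref{Eqn:Y} depends only on $A$ and $N$, and the conditions \eqref{Eqn:AN} are open in $\cH^s$. Thus \eqref{Eqn:Y} holds uniformly for radial data near $\phi$, and Proposition \ref{Prop:Local}(ii) gives the Lipschitz dependence. Finally, $\|P_{>N}\phi\|_{\cH^{s_c}}\le N^{s_c-s}\|\phi\|_{\cH^s}$. So if $s>s_c$, we can choose $A$ and $N$ in terms of $\|\phi\|_{\cH^s}$, which proves the last assertion. \qed
\end{itemize}

\begin{rem}\label{Rem:Class}
We have the pointwise identity
\[
|u|^{2(p-1)}=\big(|x|^{1-s_c}|u|\big)^2\big(|x|^{\frac32-s_c}|u|\big)^{2(p-3)}\big(|x|^{-s_c}|u|\big)^2.
\]
Apply \eqref{Eqn:Str}, \eqref{Eqn:RadSob} and \eqref{Eqn:Hardy}, with $m=s_c$, to the three factors. This shows that $u\in L^{2(p-1)}(\R\times\R^3)$, the class in which the local theory of \cite{LS} gives uniqueness. So $u$ is the solution considered in \cite{Roy}.
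\end{rem}

\section{Proof of ``Estimate of products''}\label{Sec:Prod}

The dual of \eqref{Eqn:Hardy} with exponent $1-m$, followed by \eqref{Eqn:Hardy} with exponent $m$, gives
\[
\|Vz\|_{H^{m-1}}\lesssim\big\||x|^{1-m}Vz\big\|_{L^2}\le\big\||x|V\big\|_{L^\infty}\big\||x|^{-m}z\big\|_{L^2}\lesssim\big\||x|V\big\|_{L^\infty}\|z\|_{H^m}.
\]
For \eqref{Eqn:Prod2}, place the three factors of \eqref{Eqn:Key} in $L^2_tL^2_x$, $L^\infty_tL^\infty_x$ and $L^2_tL^\infty_x$ respectively. Then bound the second one by \eqref{Eqn:RadSob} with $m=1$. \qed

\section{Proof of ``Local theory''}

Write $F(u)-F(\tilde u)=V(u-\tilde u)$, with $V:=0$ where $u=\tilde u$. Then $|V|\lesssim|u|^{p-1}+|\tilde u|^{p-1}$, so $h(t):=\||x|V(t)\|_{L^\infty}$ satisfies
\[
\|h\|_{L^1(J)}\lesssim\|u\|_{Y(J)}^{p-1}+\|\tilde u\|_{Y(J)}^{p-1}.
\]
By \eqref{Eqn:Prod1}, for $0\le m\le1$,
\begin{equation}\label{Eqn:Lip}
\|F(u)-F(\tilde u)\|_{L^1_t(J)H^{m-1}}\lesssim\big(\|u\|_{Y(J)}^{p-1}+\|\tilde u\|_{Y(J)}^{p-1}\big)\|u-\tilde u\|_{L^\infty_t(J)H^m}.
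\end{equation}
(An unweighted version of this estimate appears in \cite{Xu}.)

(i) Let $b:=\|\phi\|_{\cH^{s_c}}$, let $u_l$ be the free solution with data $\phi$, and suppose that $\|u_l\|_{Y(J)}\le\eta$. Consider the radial $u\in C(J,H^{s_c})$ with
\[
\|u\|_{L^\infty_t(J)H^{s_c}}\le2b,\qquad\|u\|_{Y(J)}\le2\eta.
\]
They form a complete metric space for the sum $\|\cdot\|$ of these two norms. Let $\Phi(u)$ be the solution of $Lz=-F(u)$ with data $\phi$. Proposition \ref{Prop:Str} and \eqref{Eqn:Lip} give
\[
\|\Phi(u)-u_l\|\lesssim\eta^{p-1}b,\qquad\|\Phi(u)-\Phi(\tilde u)\|\lesssim\eta^{p-1}\|u-\tilde u\|.
\]
So $\Phi$ is a contraction of this space once $\eta^{p-1}+\eta^{p-2}b\le c$. Since $\|u_l\|_{Y(\R)}\le Cb$, we can make $\eta$ as small as we wish by shrinking $J$. If $b$ is small, we can instead take $J=\R$ and $\eta=Cb$.

(ii) Keep $V$ fixed and consider the linear equation
\[
\bz(t)+\mathcal T\bz(t)=K(t)(\phi-\tilde\phi),\qquad\mathcal T\bz(t):=\int_0^tK(t-t')\big(0,Vz(t')\big)\,dt'.
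\]
By \eqref{Eqn:Prod1}, $\|\mathcal T\bz(t)\|_{\cH^m}\le C\big|\int_0^th(t')\|\bz(t')\|_{\cH^m}\,dt'\big|$. Hence $\mathcal T^n$ has norm at most $(C\|h\|_{L^1})^n/n!$ on the bounded continuous maps from $J$ to $\cH^m$. The equation therefore has exactly one solution in that space, of norm at most $e^{C\|h\|_{L^1}}\|\phi-\tilde\phi\|_{\cH^m}$. Now $\bu-\tilde\bu$ solves the same equation in $\cH^0$. Uniqueness for $m=0$, on compact subintervals of $J$, shows that it is this solution. The bound on $F(u)-F(\tilde u)$ follows from \eqref{Eqn:Lip}. \qed

\section{Proof of ``Energy-Morawetz estimate''}\label{Sec:Mor}

We use the multiplier $Rv:=\partial_rv+v/r$ of Morawetz \cite{Mo}. By \eqref{Eqn:Hardy}, $\|Rv\|_{L^2}\lesssim\|v\|_{H^1}$. Write $(f|g):=\Re\int_{\R^3}f\bar g\,dx$. We claim that every radial solution of $Lv=Q$, with $\bv(0)\in\cH^1$ and $Q\in L^1_tL^2_x$, satisfies
\begin{equation}\label{Eqn:Lin}
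\Big[\tfrac12\|\bv\|_{\cH^1}^2\Big]_0^t=\int_0^t(Q|\partial_tv)\,dt',\qquad
\Big[(\partial_tv|Rv)\Big]_0^t\le\int_0^t(Q|Rv)\,dt'.
\end{equation}
All terms depend continuously on $(\bv(0),Q)\in\cH^1\times L^1_tL^2_x$, so we may assume that $v$ is smooth and Schwartz in $x$. The first formula is then the usual energy identity. For the second, $W:=rv$ satisfies $W_{tt}=W_{rr}-W+rQ$, $W(t,0)=0$ and $W_r=rRv$. Therefore
\begin{align*}
\frac d{dt}(\partial_tv|Rv)&=4\pi\frac d{dt}\,\Re\int_0^\infty W_t\overline{W_r}\,dr\\
&=2\pi\int_0^\infty\partial_r\big(|W_t|^2+|W_r|^2-|W|^2\big)\,dr+(Q|Rv)\\
&=-2\pi|W_r(t,0)|^2+(Q|Rv),
\end{align*}
which proves the claim.

Now take $Q=G-F(v)$. Since $|v|^p|\partial_tv|\in L^1_tL^1_x$, the chain rule in $t$ and Fubini's theorem give
\[
\int_0^t(F(v)|\partial_tv)\,dt'=\Big[\tfrac1{p+1}\|v\|_{L^{p+1}}^{p+1}\Big]_0^t.
\]
For almost every $t$ we have $F(v)\in L^2$, and so $|v|^{p+1}\in W^{1,1}(\R^3)$. Integrating by parts, with $\operatorname{div}(x/|x|)=2/|x|$,
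\[
(F(v)|Rv)=\int_{\R^3}\Big(\frac{\partial_r|v|^{p+1}}{p+1}+\frac{|v|^{p+1}}{|x|}\Big)dx=\frac{p-1}{p+1}\int_{\R^3}\frac{|v|^{p+1}}{|x|}\,dx.
\]
Put $S:=\sup_{[0,T]}E(\bv)$ and $\gamma:=\|G\|_{L^1_t([0,T])L^2_x}$. The two parts of \eqref{Eqn:Lin} now yield
\[
S\le E(\bv(0))+CS^{\frac12}\gamma,\qquad M([0,T],v)\lesssim S+S^{\frac12}\gamma.
\]
The first inequality gives $S\lesssim E(\bv(0))+\gamma^2$, and the second completes the proof. \qed

\section{Weighted Strichartz estimates for radial data}\label{Sec:Str}

Let $\frac12<m\le1$, and let $f\in H^m$ be radial. Fourier inversion reads
\[
rf(r)=\int_0^\infty\sin(rk)\,g(k)\,dk,\qquad\|f\|_{H^m}^2=2\pi^2\int_0^\infty\langle k\rangle^{2m}|g(k)|^2\,dk,
\]
where $g(k):=k\hat f(k)/(2\pi^2)$. Since $\int_0^\infty\sin^2(rk)\,k^{-2m}\,dk=Cr^{2m-1}$, the Cauchy-Schwarz inequality gives \eqref{Eqn:RadSob}.

We turn to Proposition \ref{Prop:Str}. The bound in $\cH^m$ follows from \eqref{Eqn:Duhamel} and unitarity. To prove \eqref{Eqn:Str}, it suffices by \eqref{Eqn:Duhamel} and Minkowski's inequality to treat $e^{\pm it\langle D\rangle}f$, and by time reversal we may take the plus sign. So, with $\frac12<m<1$ and
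\[
W(t,r):=re^{it\langle D\rangle}f=\int_0^\infty e^{it\langle k\rangle}\sin(rk)\,g(k)\,dk,
\]
we must show that
\begin{equation}\label{Eqn:Goal}
\int_\R\sup_{r>0}\,r^{-2m}|W(t,r)|^2\,dt\lesssim\|f\|_{H^m}^2.
\end{equation}

For $\mu\in2^{\mathbb Z}$, let $W_\mu$ be the part of the integral defining $W$ with $\mu\le k<2\mu$, and let $c_\mu^2:=\int_\mu^{2\mu}\langle k\rangle^{2m}|g|^2\,dk$. The substitution $\tau=\langle k\rangle$ and Plancherel's theorem in $t$ give, for any $\psi\in L^2(\mu,2\mu)$,
\[
\Big\|\int_\mu^{2\mu}e^{it\langle k\rangle}\psi(k)\,dk\Big\|_{L^2_t}^2=2\pi\int_\mu^{2\mu}\frac{\langle k\rangle}k\,|\psi(k)|^2\,dk.
\]
Because $2m>1$, we have $\langle k\rangle/k\le(\langle k\rangle/k)^{2m}\le\mu^{-2m}\langle k\rangle^{2m}$ on this range. Hence, for each fixed $r$,
\[
\|W_\mu(\cdot,r)\|_{L^2_t}\lesssim\min(1,r\mu)\,\mu^{-m}c_\mu,\qquad\|\partial_rW_\mu(\cdot,r)\|_{L^2_t}\lesssim\mu^{1-m}c_\mu.
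\]
Since $W_\mu(t,0)=0$, we have $\sup_{r\le\rho}|W_\mu|^2\le2\int_0^\rho|W_\mu||\partial_rW_\mu|\,dr$. Integrating in $t$ and using the Cauchy-Schwarz inequality, we obtain
\[
\rho^{-m}\Big\|\sup_{r\le\rho}|W_\mu|\Big\|_{L^2_t}\lesssim\kappa(\rho\mu)\,c_\mu,\qquad\kappa(\theta):=\min\big(\theta^{1-m},\theta^{\frac12-m}\big).
\]
The function $\kappa$ is summable over $2^{\mathbb Z}$, because $\frac12<m<1$. By Young's inequality for sequences, the left-hand side of \eqref{Eqn:Goal} is therefore at most a constant times
\[
\sum_{\rho\in2^{\mathbb Z}}\rho^{-2m}\Big\|\sup_{r\le\rho}|W|\Big\|_{L^2_t}^2
\lesssim\sum_{\rho\in2^{\mathbb Z}}\Big(\sum_{\mu\in2^{\mathbb Z}}\kappa(\rho\mu)\,c_\mu\Big)^2
\lesssim\sum_{\mu\in2^{\mathbb Z}}c_\mu^2\lesssim\|f\|_{H^m}^2.
\]
This proves \eqref{Eqn:Str}, whose case $m=a$ is the bound in $X$. Finally,
\[
|x||z|^{p-1}=\big(|x|^{1-s_c}|z|\big)^2\big(|x|^{\frac32-s_c}|z|\big)^{p-3},
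\]
so \eqref{Eqn:Str} and \eqref{Eqn:RadSob} with $m=s_c$ give $\|z\|_{Y(J)}^{p-1}\lesssim\cN_{s_c}^{p-1}$. \qed

\end{document}
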